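\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\ug}{u_{\mathrm{gen}}}
\newcommand{\um}{u_{\mathrm{mild}}}
\newcommand{\LX}{L(\dot X,S)}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{df}[theo]{Definition}

\begin{document}

\begin{center}
{\bf\Large Random field solutions to linear SPDEs with symmetric L\'evy white noise: a short proof by sign reversal}%
\footnote{\emph{MSC 2020 Subject Classifications:} Primary 60H15; Secondary 60G60, 60G51.

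\emph{Key words and phrases.} Linear SPDE, L\'evy white noise, mild solution, generalized solution, stochastic Fubini theorem, symmetrization.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of a theorem of Dalang and Humeau: for a linear SPDE driven by a symmetric pure jump L\'evy white noise, the generalized solution is represented by a random field exactly when the mild solution exists almost everywhere and has locally integrable paths, and the two then coincide. We average a random variable with its value after all but finitely many jumps of the noise have changed sign. This turns stochastic integrals into finite sums, and both implications, as well as the associated stochastic Fubini theorem, follow in a few lines. We also recover the results on the heat, wave and Poisson equations with symmetric $\alpha$-stable noise.
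\end{abstract}

\section{Introduction}

Let $\mathcal L$ be a partial differential operator with fundamental solution $\rho$, and let $\dot X$ be a symmetric pure jump L\'evy white noise. This article concerns the equation
\begin{equation}\label{eq}
\mathcal L u=\dot X .
\end{equation}
Formally, $u=\rho*\dot X$, and this formula can be read in two ways. Evaluating it at a point gives the mild solution, a random field. Evaluating it on a test function gives the generalized solution, which may exist even when $\rho$ is not a function. Existence results for L\'evy noise can be found in \cite{balan} for the first notion, in \cite{FH} for the second, and in \cite{berger,BM} for both.

Dalang and Humeau \cite{DH} compared the two notions, with no moment assumption on the noise. Their results answer three questions.
\begin{itemize}
\item[(1)] Does a mild solution with locally integrable paths represent the generalized solution?
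\item[(2)] If some random field represents the generalized solution, must $\rho$ be a function, and must this field be the mild solution?
\item[(3)] For symmetric $\alpha$-stable noise, which solutions do the heat, wave and Poisson equations have?
\end{itemize}
Their main result is that the answer to (1) and (2) is yes \cite[Theorems 4.5 and 5.3]{DH}. A Gaussian precursor of (2) is \cite[Theorem 11]{dalang}.

Both answers are derived in \cite{DH} from a stochastic Fubini theorem which, unlike that of \cite{BB}, assumes only almost sure integrability. It is proved there by random sampling of the parameter on a second probability space. The argument uses the completeness of the space of integrands, the isomorphism theorem of Rajput and Rosi\'nski \cite[Theorem 3.4]{RR}, and a theorem of Rosi\'nski on sample paths \cite[Theorem 6]{Ros89}. For (2), a kernel is then constructed as a limit in the space of integrands and identified with $\rho$ through the Fubini theorem.

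Our proof uses none of these tools. Let $P_nF$ be the average of a random variable $F$ and of its value after reversing the signs of all jumps outside the $n$th set of an exhaustion by sets of finite intensity. If $F$ is a stochastic integral, the reversed jumps cancel and $P_nF$ is a finite sum. Conversely, this property characterizes stochastic integrals, because $P_nF\to F$ for every $F$ (Lemma \ref{key}). Since $P_n$ is an average of two values, it commutes with pathwise integration over a parameter. Questions (1) and (2) thus become the same question about finite sums, read in opposite directions.

Reversing the signs of the tail of a symmetric series is a classical device, which underlies L\'evy's inequalities and the It\^o--Nisio theorem \cite{IN,kahane}; Lemma \ref{key} adapts it to Poisson functionals. The principle that a single jump inherits the regularity of the whole process is that of Rosi\'nski \cite{Ros89,Ros18}, although we do not use his theorems. The mollification that opens the proof of Theorem \ref{nec} is borrowed from \cite{DH}.

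Section \ref{s2} contains the lemma, and Section \ref{s3} recalls the two notions of solution. Question (1) is answered in Section \ref{s4} (Theorem \ref{suff}), together with the Fubini theorem. Question (2) is answered independently in Section \ref{s5} (Theorem \ref{nec}). Section \ref{s6} treats question (3) by one estimate valid for all $\alpha\in(0,2)$.

\section{Notation and main lemma}\label{s2}

We write $\D(\R^d)$ for the space of test functions and $\D'(\R^d)$ for the space of distributions. Fix a Borel set $S\subset\R^d$ and a symmetric L\'evy measure $\nu$, and put
\[
E=S\times(\R\setminus\{0\}),\qquad m(\mathrm ds,\mathrm dz)=\mathrm ds\,\nu(\mathrm dz).
\]
We assume $m\neq0$. This is implicit in \cite{DH}, since the zero noise gives no information on $\rho$. Let $J$ be a Poisson random measure on $E$ with intensity $m$, defined on $(\Omega,\mathcal F,\PR)$. The noise $\dot X$ assigns to a bounded Borel set $A\subset S$ the value
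\[
X(A)=\int_{A\times\{|z|\le1\}}z\dd(J-m)+\int_{A\times\{|z|>1\}}z\dd J .
\]
The stochastic integral $\scal{\dot X}{f}$ of \cite{RR} is defined for $f$ in the vector space
\[
\LX=\Big\{f:S\to\R\text{ Borel}:\ \int_E\big(|zf(s)|^2\wedge1\big)\dd m<\infty\Big\}.
\]
It is the limit in probability of the elementary integrals $\scal{\dot X}{f_k}$, where $f_k\to f$ are simple functions with bounded support and $|f_k|\le|f|$.

\subsection{The stochastic integral as a limit of finite sums}

The sets $B_n=\{(s,z)\in E:|s|\le n,\ |z|>1/n\}$, $n\geq 1$, have finite $m$-measure and increase to $E$. Let $\bN$ be the set of measures $\eta$ on $E$ whose restriction to each $B_n$ is a finite sum of Dirac masses, with the $\sigma$-field generated by the maps $\eta\mapsto\eta(B)$. Let $Q$ be the law of $J$ on $\bN$. For a Borel function $f:S\to\R$, define
\[
I_n(f)(\eta)=\int_{B_n}zf(s)\,\eta(\mathrm ds,\mathrm dz),\qquad I(f)=\lim_{n\to\infty}I_n(f).
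\]
Here and below, a function defined by a limit or an integral is set to $0$ where no finite value exists. If $f(s,t)$ is jointly measurable, then $I_n(f(\cdot,t))(\eta)$ and $I(f(\cdot,t))(\eta)$ are jointly measurable in $(t,\eta)$.

The following fact is standard (see \cite[Chapter 12]{kallenberg}); we include its proof.

\begin{lem}\label{sums}
The sequence $I_n(f)$ converges in $Q$-probability if and only if $f\in\LX$. In this case it converges $Q$-a.s., and $\scal{\dot X}{f}=I(f)(J)$ a.s.
\end{lem}

\begin{proof}
Put $B_0=\emptyset$ and $I_0=0$. Since $\nu$ is symmetric, for $0\le n\le k$ and $u\in\R$,
\begin{equation}\label{cf}
\E_Q\,e^{iu(I_k(f)-I_n(f))}=\exp\Big(-\int_{B_k\setminus B_n}\big(1-\cos(uzf(s))\big)\dd m\Big).
\end{equation}
If $f\in\LX$, the integrand is $m$-integrable, so $I_n(f)$ is Cauchy in probability. As it has independent increments, it converges a.s.

Conversely, suppose that $I_n(f)$ converges in probability. By \eqref{cf} with $n=0$ and monotone convergence, the limit has characteristic function $\exp(-\int_E(1-\cos(uzf(s)))\dd m)$. This is at least $1/2$ for $u$ in some interval $[0,\delta]$. Since $\int_0^\delta(1-\cos ux)\dd u\ge c_\delta(x^2\wedge1)$ with $c_\delta>0$, integrating the exponent over $u\in[0,\delta]$ gives $f\in\LX$.

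Finally, the compensator of $\{1/n<|z|\le1\}$ vanishes by symmetry, so $\scal{\dot X}{f}=I(f)(J)$ for simple $f$ with bounded support. For $f\in\LX$ and $f_k$ as above, the characteristic function just computed and dominated convergence show that $I(f)-I(f_k)=I(f-f_k)\to0$ in probability. The identity therefore extends to $f$.
\end{proof}

\subsection{Reversing signs}

Let $\sigma_n:\bN\to\bN$ keep the points of $\eta$ that lie in $B_n$, and replace every other point $(s,z)$ by $(s,-z)$. This transformation of $E$ preserves $m$, so $\sigma_n$ preserves $Q$. For a measurable $F:\bN\to\R$, set
\[
P_nF=\tfrac12\,(F+F\circ\sigma_n).
\]
The operator $P_n$ respects $Q$-a.s.\ equality.

\begin{lem}\label{key}
Let $F:\bN\to\R$ and $f:S\to\R$ be measurable. The following are equivalent:
\begin{itemize}
\item[(i)] $f\in\LX$ and $F=I(f)$ $Q$-a.s.;
\item[(ii)] $P_nF=I_n(f)$ $Q$-a.s., for every $n\ge1$.
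\end{itemize}
\end{lem}

\begin{proof}
For $k\ge n$, the terms coming from $B_k\setminus B_n$ cancel, so $P_nI_k(f)=I_n(f)$. Under (i), $I_k(f)\to F$ both at $\eta$ and at $\sigma_n\eta$, for almost all $\eta$. This gives (ii).

For the converse, it suffices by Lemma \ref{sums} to show that $P_nF\to F$ in probability. Let $\varepsilon>0$. The restrictions of $\eta$ to the sets $B_k$ generate the $\sigma$-field of $\bN$. Hence there are $k$ and a measurable $G$, depending only on the restriction to $B_k$, such that $Q(|F-G|>\varepsilon)<\varepsilon$. For $n\ge k$ we have $G\circ\sigma_n=G$, so
\[
P_nF-F=\tfrac12\big((F-G)\circ\sigma_n-(F-G)\big).
\]
As $\sigma_n$ preserves $Q$, it follows that $Q(|P_nF-F|>\varepsilon)<2\varepsilon$.
\end{proof}

We will combine this lemma with two immediate observations.
\begin{itemize}
\item[(A)] Let $y(t,\eta)$ be jointly measurable, and let $P_n$ act on $\eta$. If $y(\cdot,\eta)\in L^1(\mu)$ for almost all $\eta$, then the same holds for $P_ny$, and $P_n\int y\dd\mu=\int P_ny\dd\mu$ a.s.
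\item[(B)] Let $A\subset S$ have positive Lebesgue measure. For large $n$, with positive probability, $\eta$ has exactly one point $(s,z)$ in $B_n$, and $s\in A$. Indeed, this probability is $m(B_n\cap\{s\in A\})\,e^{-m(B_n)}$.
\end{itemize}

\section{The two notions of solution}\label{s3}

Fix $\rho\in\D'(\R^d)$ with $\mathcal L\rho=\delta_0$, and let $\check\rho$ be its reflection. For $\varphi\in\D(\R^d)$,
\begin{equation}\label{conv}
\varphi*\check\rho\,(s)=\scal{\rho}{\varphi(s+\cdot)}=\scal{\rho(\cdot-s)}{\varphi},
\end{equation}
where $\rho(\cdot-s)$ is the translate of the distribution $\rho$. The definitions below follow \cite[Section 3]{DH}.

\subsection{The generalized solution}

\begin{itemize}
\item[\textbf{(H1)}] $\varphi*\check\rho\in\LX$ for every $\varphi\in\D(\R^d)$.
\end{itemize}

\begin{df}
Under \textbf{(H1)}, the \emph{generalized solution} of \eqref{eq} is given by $\scal{\ug}{\varphi}=\scal{\dot X}{\varphi*\check\rho}$. A \emph{random field representation} of $\ug$ is a jointly measurable field $(Y_t)_{t\in\R^d}$ on $\Omega$, with a.s.\ locally integrable paths, such that for each $\varphi\in\D(\R^d)$,
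\[
\scal{\ug}{\varphi}=\int_{\R^d}Y_t\,\varphi(t)\dd t\qquad\text{a.s.}
\]
\end{df}

\subsection{The mild solution}

\begin{itemize}
\item[\textbf{(H2)}] The distribution $\rho$ is a locally integrable function, and $\rho(t-\cdot)\in\LX$ for almost all $t\in\R^d$.
\end{itemize}

\begin{df}
Under \textbf{(H2)}, the \emph{mild solution} of \eqref{eq} is given, for almost all $t$, by $\um(t)=\scal{\dot X}{\rho(t-\cdot)}$.
\end{df}

In \cite{DH}, the condition is assumed for all $t$ in question (1) and obtained for almost all $t$ in question (2). Our formulation covers both statements.

We always take a jointly measurable version of $\um$, for instance $I(\rho(t-\cdot))(J)$. Two such versions agree $\mathrm dt\otimes\PR$-a.e., so the choice does not matter.

\section{Does the mild solution represent the generalized solution?}\label{s4}

\subsection{The stochastic Fubini theorem}

The next statement contains \cite[Theorem 4.3]{DH}, where $\mu$ is a finite measure on a Euclidean space.

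\begin{theo}\label{fubini}
Let $(T,\mathcal T,\mu)$ be a $\sigma$-finite measure space, and let $f:S\times T\to\R$ be measurable, with $f(\cdot,t)\in\LX$ for $\mu$-almost all $t$. Assume that a jointly measurable version of $t\mapsto\scal{\dot X}{f(\cdot,t)}$ has its paths in $L^1(\mu)$ a.s. Then $f(s,\cdot)\in L^1(\mu)$ for almost all $s\in S$, the function $g(s)=\int_Tf(s,t)\,\mu(\mathrm dt)$ belongs to $\LX$, and
\[
\int_T\scal{\dot X}{f(\cdot,t)}\,\mu(\mathrm dt)=\scal{\dot X}{g}\qquad\text{a.s.}
\]
\end{theo}

\begin{proof}
Let $y(t,\eta)=I(f(\cdot,t))(\eta)$. The given version equals $y(t,J)$ $\mu\otimes\PR$-a.e., so $y(\cdot,\eta)\in L^1(\mu)$ for almost all $\eta$. By Lemma \ref{key} and the ordinary Fubini theorem, for almost all $\eta$ and all $n$,
\begin{equation}\label{fs}
P_ny(t,\eta)=\int_{B_n}zf(s,t)\,\eta(\mathrm ds,\mathrm dz)\qquad\text{for $\mu$-almost all }t.
\end{equation}
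By (A), the left-hand side is a.s.\ in $L^1(\mu)$. When $\eta$ has a single point $(s,z)$ in $B_n$, the right-hand side is $zf(s,\cdot)$. By (B), the Borel set $A=\{s:f(s,\cdot)\notin L^1(\mu)\}$ must therefore be Lebesgue null.

Almost surely, then, no point of $\eta$ has $s\in A$, and we may integrate the finite sum \eqref{fs} term by term. By (A), this gives $P_n\int y\dd\mu=I_n(g)$ a.s., for all $n$. By Lemma \ref{key}, $g\in\LX$ and $\int y\dd\mu=I(g)$ a.s.
\end{proof}

\subsection{Application to the mild solution}

\begin{theo}[{\cite[Theorem 4.5]{DH}}]\label{suff}
If \textbf{(H2)} holds and $\um$ has a.s.\ locally integrable paths, then \textbf{(H1)} holds and $\um$ is a random field representation of $\ug$.
\end{theo}

\begin{proof}
Given $\varphi\in\D(\R^d)$, apply Theorem \ref{fubini} to Lebesgue measure on $\R^d$ and $f(s,t)=\rho(t-s)\varphi(t)$. By \eqref{conv}, $g=\varphi*\check\rho$.
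\end{proof}

\section{What a random field representation implies}\label{s5}

\subsection{Symmetric pure jump noise}

\begin{theo}[{\cite[Theorem 5.3]{DH}}]\label{nec}
Assume \textbf{(H1)}, and let $Y$ be a random field representation of $\ug$. Then \textbf{(H2)} holds, and for almost all $t\in\R^d$,
\[
Y_t=\scal{\dot X}{\rho(t-\cdot)}=\um(t)\qquad\text{a.s.}
\]
\end{theo}

\begin{proof}
\emph{Step 1: $Y$ is a function of $J$.} Take $\theta\in\D(\R^d)$ with integral $1$, put $\theta_k^t=k^d\theta(k(\cdot-t))$, and define the jointly measurable function
\[
y(t,\eta)=\lim_{k\to\infty}I(\theta_k^t*\check\rho)(\eta).
\]
For each $k$ and $t$, we have $I(\theta_k^t*\check\rho)(J)=\int Y_r\,\theta_k^t(r)\dd r$ a.s. By Fubini's theorem, almost surely this holds for all $k$ and almost all $t$. Lebesgue's differentiation theorem then gives $Y_t=y(t,J)$, $\mathrm dt\otimes\PR$-a.e. Thus $y(\cdot,\eta)$ is locally integrable for almost all $\eta$, and for each $\varphi\in\D(\R^d)$,
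\begin{equation}\label{rep}
\int_{\R^d}y(t,\cdot)\,\varphi(t)\dd t=I(\varphi*\check\rho)\qquad Q\text{-a.s.}
\end{equation}

\emph{Step 2: $\rho$ is a function.} Apply $P_n$ to \eqref{rep}. By (A), Lemma \ref{key} and \eqref{conv}, for almost all $\eta$,
\[
\int_{\R^d}P_ny(t,\eta)\,\varphi(t)\dd t=\int_{B_n}z\,\scal{\rho(\cdot-s)}{\varphi}\,\eta(\mathrm ds,\mathrm dz).
\]
Let $\varphi$ run through a countable dense subset of $\D(\R^d)$. We find that for almost all $\eta$ and all $n$,
\begin{equation}\label{dist}
P_ny(\cdot,\eta)=\int_{B_n}z\,\rho(\cdot-s)\,\eta(\mathrm ds,\mathrm dz)\qquad\text{in }\D'(\R^d),
\end{equation}
where the left-hand side is a locally integrable function and the right-hand side is a finite sum. By (B), we can choose $n$ and such an $\eta$ with exactly one point $(s,z)$ in $B_n$. Then $z\rho(\cdot-s)$ is a locally integrable function. Since $z\ne0$, so is $\rho$.

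\emph{Step 3: $Y$ is the mild solution.} Fix a Borel version of $\rho$. Now \eqref{dist} is an equality of locally integrable functions, so it holds at almost every $t$. By Fubini's theorem, for almost all $t$,
\[
P_ny(t,\cdot)=I_n(\rho(t-\cdot))\qquad Q\text{-a.s., for all }n.
\]
For these $t$, Lemma \ref{key} gives $\rho(t-\cdot)\in\LX$ and $y(t,J)=\scal{\dot X}{\rho(t-\cdot)}$ a.s. Together with Step 1, this proves the theorem.
\end{proof}

\subsection{Stable noise}

Let $\nu(\mathrm dz)=c|z|^{-1-\alpha}\dd z$ with $c>0$ and $\alpha\in(0,2)$, so that $\LX=L^\alpha(S)$. In \cite[Theorems 4.1 and 5.1]{DH}, local integrability of the paths is expressed through a classical criterion. We recall it only to restate our results in the same terms; it is used nowhere else.

Let $\mu$ be a finite measure on $\R^d$, and let $f:S\times\R^d\to\R$ be measurable, with $f(\cdot,t)\in L^\alpha(S)$ for $\mu$-almost all $t$. Put $a(t)=\|f(\cdot,t)\|_{L^\alpha(S)}$ and $b(s)=\|f(s,\cdot)\|_{L^1(\mu)}$. By \cite[Theorem 11.3.2]{ST}, a measurable version of $t\mapsto\scal{\dot X}{f(\cdot,t)}$ has its paths in $L^1(\mu)$ a.s.\ if and only if the following quantity is finite:
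\begin{equation}\label{ST}
\begin{cases}
\displaystyle\int a\dd\mu&\text{if }\alpha>1,\\[8pt]
\displaystyle\iint|f(s,t)|\Big[1+\log_+\frac{|f(s,t)|\int a\dd\mu}{a(t)\,b(s)}\Big]\dd s\,\mu(\mathrm dt)&\text{if }\alpha=1,\\[10pt]
\displaystyle\int_Sb(s)^\alpha\dd s&\text{if }\alpha<1.
\end{cases}
\end{equation}

\begin{cor}[{\cite[Theorems 4.1 and 5.1]{DH}}]
For symmetric $\alpha$-stable noise, the following are equivalent:
\begin{itemize}
\item[(i)] \textbf{(H1)} holds and $\ug$ has a random field representation;
\item[(ii)] \textbf{(H2)} holds, and \eqref{ST} is finite for $f(s,t)=\rho(t-s)$ and $\mu(\mathrm dt)=|\psi(t)|\dd t$, for every $\psi\in\D(\R^d)$.
\end{itemize}
In this case, $\um$ is a representation, and any other one equals it $\mathrm dt\otimes\PR$-a.e.
\end{cor}

\begin{proof}
By the criterion, (ii) says that $\um$ exists and has a.s.\ locally integrable paths. Apply Theorems \ref{suff} and \ref{nec}.
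\end{proof}

\section{Examples}\label{s6}

In this section the noise is symmetric $\alpha$-stable, with $\alpha\in(0,2)$. We recover \cite[Theorems 6.6, 6.11 and 6.12]{DH}. The usual separation of small and large jumps gives a sufficient condition that avoids \eqref{ST}, and in particular the logarithmic case $\alpha=1$. When $\rho$ is a function and $K$ is compact, put $N_K(s)=\int_K|\rho(t-s)|\dd t$.

\begin{prop}\label{crit}
Assume \textbf{(H2)}. Suppose that there is $p\in[1,2]$ with $p>\alpha$ such that, for every compact set $K$,
\[
\sup_{t\in K}\|\rho(t-\cdot)\|_{L^p(S)}<\infty\qquad\text{and}\qquad N_K\in L^{\alpha/2}(S).
\]
Then $\um$ is a random field representation of $\ug$.
\end{prop}

\begin{proof}
Let $U_n(t)$ be the part of the sum $I_n(\rho(t-\cdot))(J)$ where $|z|\le1$, and let $V(t)=\int_{|z|>1}|z\rho(t-s)|\dd J$. By Lemma \ref{sums},
\[
|\um(t)|\le\liminf_n|U_n(t)|+V(t)\qquad\mathrm dt\otimes\PR\text{-a.e.}
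\]
Given the values of $s$ and $|z|$ at the points of $J$, the signs are independent and symmetric. Since $p\le2$ and $p>\alpha$,
\[
\E|U_n(t)|^p\le\E\Big(\int_{|z|\le1}|z\rho(t-s)|^2\dd J\Big)^{p/2}
\le\|\rho(t-\cdot)\|_{L^p(S)}^p\int_{|z|\le1}|z|^p\,\nu(\mathrm dz),
\]
which is bounded in $n$ and $t\in K$. By Fatou's lemma and $p\ge1$, $\liminf_n|U_n|$ is a.s.\ integrable on $K$. Next, $x\mapsto x^{\alpha/2}$ is subadditive, so
\[
\E\Big(\int_KV(t)\dd t\Big)^{\alpha/2}\le\int_SN_K(s)^{\alpha/2}\dd s\int_{|z|>1}|z|^{\alpha/2}\,\nu(\mathrm dz)<\infty .
\]
Thus $\um$ has a.s.\ locally integrable paths, and Theorem \ref{suff} applies.
\end{proof}

For the heat and wave equations, the ambient space is $\R\times\R^d$ and $S=\R_+\times\R^d$. We write $K\subset[-R,R]\times\{|x|\le R\}$ for a compact set.

\subsection{The heat equation}

Here $\mathcal L=\partial_t-\Delta$ and $\rho(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}\mathbf 1_{t>0}$.

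\begin{theo}
The generalized solution exists for all $d$ and $\alpha$. The mild solution exists if and only if $\alpha<1+2/d$. The same condition is necessary and sufficient for $\ug$ to have a random field representation, which is then $\um$.
\end{theo}

\begin{proof}
If $Z$ is a standard Gaussian vector in $\R^d$, then for $(s,y)\in S$,
\[
N_K(s,y)\le R\,\mathbf 1_{s\le R}\;\PR\big(\sqrt{2R}\,|Z|\ge|y|-R\big).
\]
Hence $N_K\in L^q(S)$ for all $q>0$. Since $|\varphi*\check\rho|\le\|\varphi\|_\infty N_{\operatorname{supp}\varphi}$, \textbf{(H1)} holds. For $t>0$ and $q>0$,
\[
\int_S\rho(t-s,x-y)^q\dd s\dd y=q^{-d/2}\int_0^t(4\pi r)^{-d(q-1)/2}\dd r,
\]
which is finite exactly when $q<1+2/d$. So \textbf{(H2)} is equivalent to $\alpha<1+2/d$. If this fails, Theorem \ref{nec} excludes a representation. If it holds, apply Proposition \ref{crit} with $\max(\alpha,1)<p<\min(2,1+2/d)$.
\end{proof}

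\subsection{The wave equation}

Here $\mathcal L=\partial_t^2-\Delta$, and $\rho$ is the fundamental solution supported in the cone $C=\{|x|\le t\}$. Inside $C$, it equals $1/2$ if $d=1$ and $(2\pi)^{-1}(t^2-|x|^2)^{-1/2}$ if $d=2$.

For $d\ge3$, $\rho$ is not a locally integrable function. Indeed, for odd $d$ it is supported by $\partial C$, and for even $d$ it equals a nonzero multiple of $(t^2-|x|^2)^{-(d-1)/2}$ inside $C$ (see \cite[Section 6.2]{hormander}).

\begin{theo}
The generalized solution exists for all $d$ and $\alpha$. The mild solution exists if and only if $d\le2$. The same condition is necessary and sufficient for $\ug$ to have a random field representation, which is then $\um$.
\end{theo}

\begin{proof}
The set $S\cap(K-C)$ is bounded. The smooth function $\varphi*\check\rho$ vanishes outside $\operatorname{supp}\varphi-C$, so \textbf{(H1)} holds. For $d\ge3$, \textbf{(H2)} fails, and Theorem \ref{nec} excludes a representation.

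For $d\le2$, we have $\rho\in L^q([0,R]\times\R^d)$ for all $q\in(0,2)$. This is clear for $d=1$, and for $d=2$ it follows from $\int\rho(r,y)^q\dd y=(2\pi)^{1-q}r^{2-q}/(2-q)$. Taking $q=\alpha$ gives \textbf{(H2)}. Taking $q=1$ shows that $N_K$ is bounded on $S$, and $N_K$ vanishes outside $K-C$. Proposition \ref{crit} therefore applies with $\max(\alpha,1)<p<2$.
\end{proof}

\subsection{The Poisson equation}

Here $\mathcal L=-\Delta$ and $S=\R^d$, and $\rho$ is a nonzero multiple of $|x|$ if $d=1$, of $\log|x|$ if $d=2$, and of $|x|^{2-d}$ if $d\ge3$.

\begin{theo}
There is never a mild solution or a random field representation. The generalized solution exists if and only if $d>4$ and $d/(d-2)<\alpha<2$.
\end{theo}

\begin{proof}
In no case is $\rho$ in $L^\alpha(\R^d)$, so the first claim follows from Theorem \ref{nec}. As $|x|\to\infty$, $\rho(y-x)/\rho(x)\to1$ uniformly for bounded $y$. Hence the smooth function $\varphi*\check\rho$ satisfies $\varphi*\check\rho(x)/\rho(x)\to\int\varphi$. So \textbf{(H1)} holds exactly when $|\rho|^\alpha$ is integrable at infinity, that is, when $d\ge3$ and $\alpha(d-2)>d$. As $\alpha<2$, this forces $d>4$.
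\end{proof}

\end{document}
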